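\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}

\title{Square roots and the Elekes--R\'onyai problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pohoata's counterexample to the Elekes--R\'onyai
problem, in the explicit form
\[
  \bigl|\{x+y+(x-y)^2:\ x,y\in A\}\bigr|\le |A|^{2-1/140}
\]
for suitable, arbitrarily large, finite sets $A\subset\R$. The proof also gives
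his refinement to sets with small sumset.

Earlier proofs quote the existence of number field towers with completely split
primes. Here the fields are built within the proof, one square root at a time,
by a dimension count. The set $A$ consists of the points of a lattice in a unit
cube.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $f\in\R[x,y]$ and $A,B\subset\R$, write $f(A,B)$ for the set of values of
$f$ on $A\times B$. If $|A|=|B|=n$, there are at most $n^2$ such values. There
can be as few as $O(n)$ when $f$ is \emph{special}, that is, of the shape
$g(u(x)+v(y))$ or $g(u(x)v(y))$ with $g,u,v$ polynomials in one variable.

Elekes and R\'onyai \cite{ER} showed that every other polynomial expands
superlinearly. Their bound was raised to $\Omega_f(n^{4/3})$ by Raz, Sharir and
Solymosi \cite{RSS}, and to $\Omega_f(n^{3/2})$ by Solymosi and Zahl \cite{SZ}.
Elekes \cite{Elekes} expected the truth to be $n^{2-o(1)}$. Pohoata
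\cite{Pohoata} refuted this with the polynomial $x+y+(x-y)^2$, and Liu
\cite{Liu} independently reported a counterexample of the form $(x-y)^2+Mx$. We
reprove Pohoata's theorem, with explicit exponents. Logarithms are natural.

\begin{theorem}\label{thm:main}
Let $f(x,y)=x+y+(x-y)^2$. For every integer $m\ge1000$ there are arbitrarily
large finite sets $A\subset\R$ with
\[
  |f(A,A)|\le |A|^{2-\frac1{20\log m}}
  \qquad\text{and}\qquad
  |A+A|\le |A|^{1+\frac4m}.
\]
\end{theorem}

Taking $m=1000$ gives $|f(A,A)|\le|A|^{2-c}$ with $c=1/140$. Taking also
$m\ge4/\eps$ gives $|A+A|\le|A|^{1+\eps}$ together with
$|f(A,A)|\le|A|^{2-c_\eps}$, where $c_\eps>0$. These are the two assertions of
\cite[Theorem~1.1]{Pohoata}.

\medskip
\noindent\textbf{Proof overview.}
The source of the saving is the one found in \cite{Pohoata,Liu}. Let $K$ be a
totally real field and $Q$ a positive integer. On the lattice
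$\Lambda=Q^{-1}\OK$ we have $f(x,y)\equiv(x-y)^2\pmod\Lambda$, so the values of
$f$ meet few cosets of $\Lambda$ if $\OK/Q\OK$ has few squares. To exploit this,
one needs fields of unbounded degree and bounded root discriminant in which a
fixed $Q$ has many prime factors.

Finding these fields is the hard part, and both earlier proofs import it.
Pohoata quotes a theorem of Hajir, Maire and Ramakrishna \cite{HMR}, and Liu
quotes the tower from OpenAI's unit distance construction \cite{OpenAI}. Those
results rest on Shafarevich's bound for the number of relations of a pro-$p$
Galois group, the Chebotarev density theorem, and the Golod--Shafarevich
criterion applied to a quotient by Frobenius elements.

We use no pro-$p$ groups, no relation bound and no density theorem, and no
rational prime is required to split completely. We adjoin to $\Q$ the square
roots of the first $4m$ primes, and let $Q$ be the product of the next $m^2$
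primes. Then we keep adjoining square roots that do not change the completions
at any of these primes. At each step there are about $3m^2$ independent
candidates and only about $2m^2$ linear conditions, so the process never stops.
The one substantial theorem we quote is the classical Hasse principle for the
Brauer group of $\Q$.

The final count is shorter too. One unit cube replaces the auxiliary polynomial,
the boxes of variable radius, the two lattice lemmas and the rescaling of
\cite{Pohoata}.

Several of the ideas are borrowed. That quadratically many primes can be
controlled, enough to outweigh the discriminant, is from \cite{OpenAI}. The use
of a multiquadratic field and residue degree two follows Sawin
\cite[Lemmas~11 and~12]{Sawin}, who credits the relaxation of the residue degree
to Hajir, Maire and Ramakrishna. He obtains essentially the same fields from the
relation bound, so their existence is not new. Our doubling step adapts the
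Scholz--Reichardt treatment of central embedding problems
\cite[Chapter~2]{Serre}. Keller and Pagano \cite{KP} likewise use the
Golod--Shafarevich inequality to add one double cover at a time, for arithmetic
surfaces. Choosing a window by averaging and bounding its lattice points by
packing is as in \cite{Remarks,BSSZ,Pohoata}.

\medskip
\noindent\textbf{Paper organization.}
Section~\ref{sec:warm-up} treats the multiquadratic field and the properties its
extensions inherit. Section~\ref{sec:input} constructs those extensions, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} has two closing comments.

\section{A multiquadratic warm-up}\label{sec:warm-up}

Let $2=p_1<p_2<\cdots$ be the primes. We need only the weak Chebyshev bound
$p_n\le n^2$ for $n\ge2$. Fix $m\ge1000$, put $\ell=4m$ and $t=m^2$, and define
\[
  k=\Q(\sqrt{p_1},\dots,\sqrt{p_\ell}),\qquad
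  Q=p_{\ell+1}\cdots p_{\ell+t},\qquad
  S=\{\infty,p_1,\dots,p_{\ell+t}\}.
\]
Call a number field $K\supseteq k$ \emph{admissible} if
\begin{itemize}
\item $K/\Q$ is Galois, of degree a power of $2$, and unramified outside $S$;
\item at every place $w$ of $K$ above $S$, the completions $K_w$ and $k_w$
coincide.
\end{itemize}
The field $k$ is itself admissible. The estimates we need are easy for $k$, and
they pass to every admissible field. Write $\Delta_K$ for the absolute
discriminant of $K$, and set
\[
  D=(2\ell)^\ell,\qquad \rho=(3/4)^t.
\]

\begin{lemma}\label{lem:local}
An admissible field $K$ of degree $d$ is totally real and has $\Delta_K\le D^d$.
The ring $\OK/Q\OK$ contains at most $(\rho Q)^d$ squares.
\end{lemma}

\begin{proof}
The field $K$ is totally real because $k$ is and $\infty\in S$. The $2^\ell$
algebraic integers $\sqrt s$, for positive $s\mid p_1\cdots p_\ell$, form a
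basis of $k$ that is orthogonal for the trace form. Hence
\[
  \Delta_k\le\prod_s 2^\ell s
  =\bigl(2^\ell\sqrt{p_1\cdots p_\ell}\,\bigr)^{2^\ell}\le D^{2^\ell}.
\]
The extension $K/k$ is unramified both above $S$ and outside it, so
$\Delta_K=\Delta_k^{[K:k]}\le D^d$.

A prime dividing $Q$ is unramified in $k$. Its residue degree there is at most
$2$, since $\Gal(k/\Q)$ has exponent $2$. Both statements remain true in $K$,
which has the same completions. Thus $\OK/Q\OK$, a ring with $Q^d$ elements, is
a product of at least $td/2$ finite fields, each of odd order $q>8$. In each
factor the proportion of squares is $(q+1)/(2q)\le(3/4)^2$.
\end{proof}

The point of these parameters is that $\log(1/\rho)$ has order $m^2$, whereas
$\log D$ has order only $m\log m$. Precisely,
\begin{equation}\label{eq:numerics}
  3D\rho\le e^{-m^2/4},\qquad
  2\sqrt D\le m^{3m},\qquad
  m^{m^2}\le Q\le m^{5m^2}.
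\end{equation}
The first inequality holds because $\log3+4m\log(8m)\le0.036\,m^2$ for
$m\ge1000$, while $\log(4/3)>0.286$. The second follows from
$\sqrt D=(64m^2)^m$. For the third, each prime factor of $Q$ lies between $m$
and $(m^2+4m)^2\le m^5$.

\section{The arithmetic input}\label{sec:input}

The following proposition, applied repeatedly starting from $k$, supplies
admissible fields of arbitrarily large degree.

\begin{proposition}\label{prop:double}
Every admissible field has an admissible quadratic extension.
\end{proposition}

Besides Hilbert's Theorem~90, we use three textbook facts. Let $K/\Q$ be a finite
Galois extension with group $G$. Above each place $v$ of $\Q$ fix one place $w$
of $K$, and let $G_w=\Gal(K_w/\Q_v)$.
\begin{itemize}
\item[(F1)] The map $H^2(G,K^\times)\to\prod_vH^2(G_w,K_w^\times)$ is injective.
This is the Hasse principle of Albert, Brauer, Hasse and Noether
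\cite[Chapter~VII, \S9]{CF}.
\item[(F2)] Each group $H^2(G_w,K_w^\times)$ is cyclic. If $v$ is a prime
unramified in $K$, every cocycle with values in the units of $K_w$ has trivial
class \cite[Chapter~VI, \S1]{CF}.
\item[(F3)] For a finite extension $F/\Q_p$, the $\F_2$-dimension of
$F^\times/F^{\times2}$ is $2$ if $p$ is odd, and $2+[F:\Q_2]$ if $p=2$
\cite[Chapter~II, \S5]{Neukirch}.
\end{itemize}
We also need the Golod--Shafarevich inequality for finite groups \cite{GS}, in
the form due to Gasch\"utz and Vinberg. Its standard proof is short enough to
include.

\begin{lemma}\label{lem:GS}
Let $G$ be a finite $2$-group and $h_i=\dim H^i(G,\F_2)$. If $h_1\ge2$, then
$h_2>h_1^2/4$.
\end{lemma}

\begin{proof}
The ring $R=\F_2[G]$ is local, and its maximal ideal $I$ is the augmentation
ideal. In a minimal free resolution of $\F_2$ over $R$ the differentials have
entries in $I$, so the $i$th term has rank $h_i$. This gives an exact sequence
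$R^{h_2}\to R^{h_1}\to I\to0$, and hence, for $n\ge1$, an exact sequence
\[
  (R/I^{n-1})^{h_2}\longrightarrow(R/I^n)^{h_1}\longrightarrow
  I/I^{n+1}\longrightarrow0.
\]
The first map is well defined because its entries lie in $I$. The numbers
$a_n=\dim R/I^n$ therefore satisfy $a_0=0$, $a_1=1$ and
\[
  a_{n+1}\ge1+h_1a_n-h_2a_{n-1}.
\]
Put $\lambda=h_1/2\ge1$ and suppose that $h_2\le\lambda^2$. Then
$a_n\ge\lambda a_{n-1}$ implies $a_{n+1}\ge1+\lambda a_n$. By induction the
sequence $a_n$ is unbounded, contradicting $a_n\le|G|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
Let $K$ be admissible and $G=\Gal(K/\Q)$. The candidates for the new square root
form the $\F_2$-vector space
\[
  V=\bigl\{[\alpha]\in(K^\times/K^{\times2})^G:\
  \alpha\text{ has even valuation at every prime not above }S\bigr\}.
\]
For nontrivial $[\alpha]\in V$, the field $K(\sqrt\alpha)$ is Galois over $\Q$,
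since $[\alpha]$ is $G$-invariant. It is unramified outside $S$, since the
valuations there are even and $2\in S$. So it suffices to find a nontrivial
class in $V$ that is a square at every place above $S$.

\smallskip
\emph{There are many candidates.}
Let $N$ be the kernel of $H^2(G,\{\pm1\})\to H^2(G,K^\times)$. By (F2), the image
of $H^2(G,\{\pm1\})$ in $H^2(G_w,K_w^\times)$ has order at most $2$, and is
trivial for $v\notin S$. By (F1), $N$ therefore has codimension at most $|S|$.
As $G$ maps onto $\Gal(k/\Q)\cong(\Z/2\Z)^\ell$, we have $h_1\ge\ell$, and
Lemma~\ref{lem:GS} gives $\dim N>\ell^2/4-|S|$.

We now inject $N$ into $V$. For each class in $N$ choose a representative
\[
  c(\sigma,\tau)=b_\sigma\,\sigma(b_\tau)/b_{\sigma\tau}\in\{\pm1\},
  \qquad b_\sigma\in K^\times.
\]
Squaring shows that $\sigma\mapsto b_\sigma^2$ is a $1$-cocycle. By Hilbert's
Theorem~90 there is $\alpha\in K^\times$ with
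\begin{equation}\label{eq:H90}
  \sigma(\alpha)/\alpha=b_\sigma^2\qquad\text{for all }\sigma\in G.
\end{equation}
Thus $[\alpha]$ is $G$-invariant, so the valuations of $\alpha$ at the primes
above a given rational prime $p$ all have the same parity. Multiply $\alpha$ by
the finitely many $p\notin S$ for which this parity is odd. This preserves
\eqref{eq:H90}, and since these primes are unramified it puts $[\alpha]$ in $V$.

If two cocycles $c,c'$ lead in this way to $\alpha$ and $\alpha'=\alpha\beta^2$,
then \eqref{eq:H90} gives $b'_\sigma=\pm b_\sigma\,\sigma(\beta)/\beta$, and
$c'/c$ is the coboundary of these signs. So distinct classes in $N$ give
distinct elements of $V$, and
\begin{equation}\label{eq:dimV}
  \dim V\ge\dim N>4m^2-|S|.
\end{equation}

\smallskip
\emph{There are fewer conditions.}
Consider the linear map
\[
  V\longrightarrow\prod_{v\in S}K_w^\times/K_w^{\times2},
\]
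with just one place $w$ above each $v$. The real factor has dimension $1$, and
the factor at an odd prime has dimension $2$ by (F3). At $v=2$, the field
$K_w=k_w$ is generated by square roots of elements of $\Q_2$, so its degree is at
most $|\Q_2^\times/\Q_2^{\times2}|=8$. That factor thus has dimension at most
$10$, and the target has dimension at most $2|S|+8$. Since
\[
  3|S|+8=3m^2+12m+11\le4m^2,
\]
\eqref{eq:dimV} shows that the kernel contains a nontrivial class $[\alpha]$.
This class is $G$-invariant, and $G$ permutes the places above each $v$
transitively. Hence $\alpha$ is a square at \emph{every} place above $S$, and
$K(\sqrt\alpha)$ is admissible.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $K$ be an admissible field of degree $d$. Its real embeddings identify it
with a subring of $\R^d$, with coordinatewise operations. By
Lemma~\ref{lem:local}, the lattice $\Lambda=Q^{-1}\OK$ has covolume
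$Q^{-d}\Delta_K^{1/2}\le(\sqrt D/Q)^d$. The average number of lattice points in a
translate of the unit cube is the reciprocal of the covolume. So we may choose
$z\in\R^d$ such that
\begin{equation}\label{eq:A}
  A=\Lambda\cap\bigl(z+[0,1)^d\bigr)
  \qquad\text{satisfies}\qquad
  |A|\ge\bigl(Q/\sqrt D\bigr)^d.
\end{equation}
Any one embedding $K\hookrightarrow\R$ turns $A$ into a set of real numbers
without changing $|A|$, $|A+A|$ or $|f(A,A)|$, so we may count in $\R^d$.

A nonzero algebraic integer has norm of absolute value at least $1$. Hence every
nonzero point of $\Lambda$ has a coordinate of absolute value at least $1/Q$,
and a translate of $[0,1/Q)^d$ contains at most one point of each coset of
$\Lambda$. Subdividing, we see that for every positive integer $j$,
\begin{equation}\label{eq:cube}
  \text{a translate of $[0,j)^d$ contains at most $(jQ)^d$ points of each coset
  of $\Lambda$.}
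\end{equation}
In particular $|A|\le Q^d$ and $|A+A|\le(2Q)^d$.

Let $x,y\in A$, and write $x-y=u/Q$ with $u\in\OK$. Since
$(x-y)^2\in[0,1)^d$, we have
\[
  f(x,y)\in2z+[0,3)^d
  \qquad\text{and}\qquad
  f(x,y)\in u^2/Q^2+\Lambda.
\]
This coset depends only on $u^2$ modulo $Q\OK$, so by Lemma~\ref{lem:local} at
most $(\rho Q)^d$ cosets occur. Now \eqref{eq:cube} and \eqref{eq:A} give
\[
  |f(A,A)|\le(\rho Q)^d(3Q)^d\le(3D\rho)^d|A|^2,
  \qquad
  |A+A|\le\bigl(2\sqrt D\bigr)^d|A|.
\]
By \eqref{eq:numerics} we have $m^{(m^2-3m)d}\le|A|\le m^{5m^2d}$, and therefore
\[
  |f(A,A)|\le e^{-m^2d/4}|A|^2\le|A|^{2-\frac1{20\log m}},
  \qquad
  |A+A|\le m^{3md}|A|\le|A|^{1+\frac4m}.
\]
By Proposition~\ref{prop:double}, the degree $d$, and with it $|A|$, can be taken
arbitrarily large. \qed

\subsection*{The polynomial is not special}
Suppose that $f=g(u(x)+v(y))$ or $f=g(u(x)v(y))$, where $u$ and $v$ are
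necessarily nonconstant. The chain rule gives, respectively,
\[
  f_x\,v'(y)=f_y\,u'(x)
  \qquad\text{or}\qquad
  f_x\,u(x)v'(y)=f_y\,u'(x)v(y).
\]
Both are impossible, because the irreducible polynomial $f_x=1+2x-2y$ divides
neither $f_y=1-2x+2y$ nor any nonzero polynomial in one variable.

\section{Concluding remarks}\label{sec:remarks}

In \cite{Pohoata} the sumset is made small by enlarging the box while $Q$ stays
fixed, which gives $c_\eps$ of order $\eps$. Here the cube stays fixed and $Q$
grows, so the congruence saving grows along with the set. This is why
Theorem~\ref{thm:main} gives the larger saving $c_\eps\gg1/\log(1/\eps)$ as
$\eps\to0$.

The argument still passes through fields of unbounded degree and bounded root
discriminant, and (F1) is the one place where it draws on global class field
theory. We do not know whether such fields can be avoided altogether, or whether
a power saving is possible with $A\subset\Q$.

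\begin{thebibliography}{99}

\bibitem{Remarks}
N.~Alon, T.~F.~Bloom, W.~T.~Gowers, D.~Litt, W.~Sawin, A.~Shankar,
J.~Tsimerman, V.~Wang and M.~M.~Wood,
\emph{Remarks on the disproof of the unit distance conjecture},
arXiv:2605.20695.

\bibitem{BSSZ}
T.~F.~Bloom, W.~Sawin, C.~Schildkraut and D.~Zhelezov,
\emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{CF}
J.~W.~S.~Cassels and A.~Fr\"ohlich (eds.),
\emph{Algebraic Number Theory}, Academic Press, 1967.

\bibitem{Elekes}
G.~Elekes, \emph{A note on the number of distinct distances},
Period. Math. Hungar. \textbf{38} (1999), 173--177.

\bibitem{ER}
G.~Elekes and L.~R\'onyai,
\emph{A combinatorial problem on polynomials and rational functions},
J. Combin. Theory Ser. A \textbf{89} (2000), 1--20.

\bibitem{GS}
E.~S.~Golod and I.~R.~Shafarevich, \emph{On the class field tower},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

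\bibitem{HMR}
F.~Hajir, C.~Maire and R.~Ramakrishna, \emph{Cutting towers of number fields},
Ann. Math. Qu\'ebec \textbf{45} (2021), 321--345.

\bibitem{KP}
T.~Keller and C.~Pagano, \emph{Golod--Shafarevich for arithmetic surfaces},
arXiv:2610.06461.

\bibitem{Liu}
J.~Liu, \emph{A counterexample to the near-quadratic Elekes--R\'onyai expander
conjecture over $\R$}, arXiv:2606.16738.

\bibitem{Neukirch}
J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{OpenAI}
OpenAI, \emph{Planar point sets with many unit distances}, preprint, 2026.

\bibitem{Pohoata}
C.~Pohoata, \emph{Split primes and the Elekes--R\'onyai problem},
arXiv:2606.13619.

\bibitem{RSS}
O.~E.~Raz, M.~Sharir and J.~Solymosi,
\emph{Polynomials vanishing on grids: the Elekes--R\'onyai problem revisited},
Amer. J. Math. \textbf{138} (2016), 1029--1065.

\bibitem{Sawin}
W.~Sawin, \emph{An explicit lower bound for the unit distance problem},
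arXiv:2605.20579.

\bibitem{Serre}
J.-P.~Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem{SZ}
J.~Solymosi and J.~Zahl,
\emph{Improved Elekes--Szab\'o type estimates using proximity},
J. Combin. Theory Ser. A \textbf{201} (2024), 105813.

\end{thebibliography}

\end{document}
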